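\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{algorithm}{Algorithm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\ind}{\perp\!\!\!\perp}

\title{Longitudinal weighted treatment effects: completeness of flip interventions, the cost of sign preservation, and optimal overlap weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

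\begin{document}
\maketitle

\begin{abstract}
With one timepoint, weighted average treatment effects can be identified without positivity, keep the sign of the individual effects, and include a member of minimal variance, the overlap effect. We determine how much of this survives with time-varying treatments. We consider all weighted contrasts of potential outcomes, allowing the weights to depend on counterfactual covariates and treatments from every regime and timepoint. Our main result is that a contrast with normalized weights is identified if and only if it is the difference between two flip interventions with history-dependent targets. Hence every such identified effect can be implemented, and direct trimming is identified only when it reduces to baseline trimming. We then characterize the identified effects that preserve sign and show that they are costly. Under two-sided positivity violations, they cannot compare earlier treatments at all. Under a condition of time-varying confounding, their variance is exponential in the number of treatments they change. Finally, we find the identified effect with minimal variance per unit of treatment. This longitudinal overlap effect has a closed form and requires no positivity. It has a doubly robust-style estimator that uses no inverse probability weights and avoids exponential dependence on the number of timepoints.
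\end{abstract}

\section{Introduction}

Studies of time-varying treatments rarely satisfy positivity. At a given visit, some patients cannot receive treatment and others are certain to receive it, so the mean outcome under a fixed regime is unidentified (Robins, 1986; Petersen et al., 2012). Even when all regimes are possible, inverse probability weights multiply across visits, and their variance typically grows exponentially.

\bigskip

With one timepoint, a standard remedy is to target a weighted average treatment effect,
\begin{equation}\label{eq:wate}
\frac{\E[f(X)\{Y(1)-Y(0)\}]}{\E\{f(X)\}},\qquad f\ge 0.
\end{equation}
This class has three virtues. First, we know which members are identified: those whose weight vanishes where the propensity score $\pi(X)$ is zero or one. Second, each member is non-negative when treatment harms no one. Third, the overlap weight $f=\pi(1-\pi)$ minimizes the homoskedastic variance (Crump et al., 2009; Li et al., 2018).

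\bigskip

There are two recent proposals for extending \eqref{eq:wate} to longitudinal data. McClean et al.\ (2025) introduced \emph{flip interventions}, which move a subject to a target treatment with a probability given by a weight. Like incremental interventions (Kennedy, 2019), these are implementable and identified without positivity, but their contrasts do not isolate the difference between two regimes. McClean and D\'iaz (2025) instead weight that difference directly, using propensity scores from both counterfactual worlds, and describe a tradeoff between mechanistic relevance and implementability. Three questions remain. Which longitudinal weighted effects are identified? Which of them reflect the sign of the treatment effect? And, as McClean et al.\ (2025, Section 7) ask, which weights minimize variance?

\subsection{Structure of the paper and our contributions}

Section~\ref{sec:setup} defines a class of weighted effects that contains both proposals. Section~\ref{sec:complete} answers the first question. Theorem~\ref{thm:complete} shows that flip interventions, with targets that may depend on the history, are \emph{complete}: every identified effect with normalized weights equals a difference of two of them. The result holds for any number of timepoints and any pattern of positivity violations. It implies that cross-world trimming on non-baseline covariates is in general unidentified, so the identification formula of McClean and D\'iaz (2025) requires an additional assumption.

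\bigskip

Section~\ref{sec:sign} answers the second question. We give an exact criterion for sign preservation and prove two impossibility results. Two-sided positivity violations at one timepoint rule out every sign-preserving comparison of earlier treatments (Theorem~\ref{thm:violation}). Under time-varying confounding, a sign-preserving effect that changes $k$ treatments has variance exponential in $k$, and no estimator is consistent once $k$ exceeds a multiple of $\log n$ (Theorem~\ref{thm:cost}). Thus the exponential variance of static regimes is the price of their sign guarantee, and no choice of weights avoids it.

\bigskip

Section~\ref{sec:overlap} answers the third question with the \emph{longitudinal overlap effect}, which is optimal among all identified weighted effects (Theorem~\ref{thm:optimal}). Section~\ref{sec:est} develops inference that accounts for estimating the optimal weights. Section~\ref{sec:illus} gives an illustration, and Section~\ref{sec:disc} concludes.

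\bigskip

Several ingredients come from earlier work. The scores in Theorem~\ref{thm:complete} are the estimating functions of g-null tests and g-estimation (Robins, 1986, 1994). Our construction of the two interventions adapts the optional decomposition of mathematical finance (Kramkov, 1996; F\"ollmer and Kabanov, 1998). Sign preservation is the no-sign-reversal criterion used for instrumental variables (Small et al., 2017; Blandhol et al., 2022). Under a constant effect, our variance minimization is a version of the efficiency calculation for structural nested mean models (Robins, 1994); see Lewis and Syrgkanis (2020) for debiased estimation in those models. We assume no such model, in the spirit of Vansteelandt and Dukes (2022). Lai and Wager (2026) identify and estimate effects of infinitesimal perturbations of a baseline policy, which are closely related to our scores. These works analyze particular estimands or models, whereas our results quantify over all weighted effects.

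\subsection{Mathematical notation}

We write $\|\cdot\|$ for the $L_2(\PP)$ norm, $\PP_n$ for a sample average, $x^+=\max(x,0)$, and $\rightsquigarrow$ for convergence in distribution. An overline denotes a history and an underline a future, so that $\ov A_t=(A_1,\dots,A_t)$ and $\underline A_t=(A_t,\dots,A_T)$. Regimes $\ov a\in\{0,1\}^T$ are ordered coordinatewise.

\section{Setup and background for longitudinal weighted effects}\label{sec:setup}

The data are iid copies of $(X_1,A_1,\dots,X_T,A_T,Y)$, with covariates $X_t\in\mathbb R^d$, binary treatments $A_t$, and a bounded outcome $Y$. Let $H_t=(\ov X_t,\ov A_{t-1})$ and $O=(H_T,A_T)$. We call the law of $O$ the \emph{design}. It is specified by kernels $K_t$, the law of $X_t$ given $(H_{t-1},A_{t-1})$, and propensity scores $\pi_t=\PP(A_t=1\mid H_t)$. We fix everywhere-defined versions of these and write $\pi_t(a\mid H_t)=\PP(A_t=a\mid H_t)$. Conditioning on $(H_0,A_0)$ is vacuous. The design is arbitrary, and $\pi_t$ may equal zero or one.

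\subsection{Causal assumptions}

We work in the framework of McClean et al.\ (2025). The data arise from structural equations
\[
X_t=f_{X,t}(H_{t-1},A_{t-1},U_{X,t}),\qquad A_t=f_{A,t}(H_t,U_{A,t}),\qquad Y=f_Y(O,U_Y).
\]
Setting the treatments to $\ov a$ yields counterfactuals $X_t(\ov a)$, $H_t(\ov a)$, $O(\ov a)$ and $Y(\ov a)$. It also yields the natural treatment $A_t(\ov a)=f_{A,t}\{H_t(\ov a),U_{A,t}\}$ (Richardson and Robins, 2013). The variables $X_t(\ov a)$, $H_t(\ov a)$ and $A_t(\ov a)$ depend on $\ov a$ only through $\ov a_{t-1}$.

\begin{assumption}[Strong sequential randomization]\label{as:sr}
For all $t$, $U_{A,t}\ind(\underline U_{X,t+1},\underline U_{A,t+1},U_Y)\mid H_t$.
\end{assumption}

Throughout, the design is fixed. A \emph{model} is a system of structural equations, together with a law for the exogenous variables, that generates this design, satisfies Assumption~\ref{as:sr}, and has bounded $f_Y$.

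\subsection{Weighted effects and flip interventions}

Let $C$ be the array of all $X_t(\ov a)$ and $A_t(\ov a)$, over all timepoints and regimes. Let $V=(V_1,\dots,V_T)$ be iid uniform variables independent of the exogenous variables.

\begin{definition}[Weighted effects]\label{def:we}
A \emph{weighted effect} is an estimand
\[
\theta=\E\Big\{\sum_{\ov a}\Omega_{\ov a}\,Y(\ov a)\Big\},\qquad \sum_{\ov a}\Omega_{\ov a}=0,
\]
where the $\Omega_{\ov a}$ are integrable functions of $(C,V)$. These functions may depend on the law of $C$, but not otherwise on the model. The effect is \emph{normalized} if $\sum_{\ov a}|\Omega_{\ov a}|\le2$. It is \emph{identified} if any two models with the same observed distribution give it the same value.
\end{definition}

The class contains $\E\{Y(\ov D)-Y(\ov D')\}$ for any two treatment decisions that are functions of $(C,V)$, even if they look into the future or across worlds. It also contains directly weighted contrasts $\E[\Omega\{Y(\ov a)-Y(\ov a')\}]$, where $\Omega$ may involve natural propensity scores under both regimes. Any uniformly bounded weights can be normalized by rescaling.

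\begin{definition}[Flip interventions]\label{def:flip}
A \emph{flip intervention} $\ov D$ is specified by targets $\alpha_t(h_t)\in\{0,1\}$ and weights $f_t(h_t)\in[0,1]$, with $f_t(h_t)=0$ whenever $\pi_t\{\alpha_t(h_t)\mid h_t\}=0$. At the history $h_t=H_t(\ov D)$, it sets $D_t=\alpha_t(h_t)$ if $V_t\le f_t(h_t)$, and $D_t=A_t(\ov D)$ otherwise.
\end{definition}

This is the definition of McClean et al.\ (2025), with one change: the target may depend on the history. The intervention uses only information available in its own world, and it never assigns a treatment of probability zero. Its treatment probabilities and likelihood ratio are
\[
Q_t(a\mid H_t)=(1-f_t)\,\pi_t(a\mid H_t)+f_t\,\one(a=\alpha_t),\qquad W=\prod_{t=1}^T\frac{Q_t(A_t\mid H_t)}{\pi_t(A_t\mid H_t)}.
\]

\section{Identified weighted effects are flip effects}\label{sec:complete}

\subsection{Completeness of flip interventions}

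We need two objects. For an integrable function $M$ of $O$, write $M_t=\E(M\mid H_t,A_t)$. We call $M$ a \emph{score}, and write $M\in\T$, if $M_0=0$ and $\E(M\mid H_t)=M_{t-1}$ for all $t$. Equivalently,
\[
M=\sum_{t=1}^T g_t(H_t)(A_t-\pi_t)
\]
with integrable summands. A \emph{tilt} is a product $L=\prod_t\ell_t(H_t)$ of bounded non-negative functions with $\int\ell_t\,dK_t=1$ at every past history. A tilt changes the covariate process and leaves the propensity scores alone. In particular, $\E(ML)=0$ for every score $M$.

\begin{theorem}[Completeness]\label{thm:complete}
The following hold for every design and every $T$.
\begin{enumerate}[(a)]
\item If a weighted effect $\theta$ is identified, there is a unique $M\in\T$, called its score, such that $\theta=\E(MY)$ in every model.
\item A normalized weighted effect $\theta$ is identified if and only if there are two flip interventions $\ov D$ and $\ov D'$ such that, in every model,
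\[
\theta=\E\{Y(\ov D)-Y(\ov D')\}.
\]
\item A score $M\in\T$ is the score of a difference of two flip interventions if and only if $\E(M^+L)\le1$ for every tilt $L$.
\end{enumerate}
\end{theorem}

All proofs are in the appendix. McClean et al.\ (2025, Proposition 1) showed that \eqref{eq:wate} is a flip effect when $T=1$. Theorem~\ref{thm:complete} extends that equivalence to every identified normalized effect and every $T$. We highlight three points.
\begin{enumerate}
\item \textbf{Identified effects are implementable.} Weights that look across worlds or into the future produce no identified effect that a two-arm trial could not measure.
\item \textbf{The equivalence is exact.} No rescaling is needed in (b), and the same two interventions work for every outcome. Taking $Y=A_t$ shows that they also reproduce the change in treatment, $\E(\sum_{\ov a}\Omega_{\ov a}a_t)=\E(D_t-D_t')=\E(MA_t)$.
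\item \textbf{The class is explicit.} Questions about all weighted effects become questions about the linear space $\T$. The rest of the paper uses this reduction.
\end{enumerate}

The proof hides inside the population a small subgroup whose covariates follow an arbitrary tilt under all regimes at once. Assumption~\ref{as:sr} permits this, because it allows covariates and outcomes to share unmeasured causes. With continuous covariates, even that allowance is unnecessary.

\begin{proposition}[Independent errors]\label{prop:ie}
If every $K_t$ is atomless, the results of Sections~\ref{sec:complete} and~\ref{sec:sign} remain true when models are required to have mutually independent exogenous variables.
\end{proposition}

\subsection{Limits of direct weighting and trimming}

Fix regimes $\ov a$ and $\ov a'$ with $a_1\ne a_1'$, such as always and never treating. Let $\mathcal V$ be the event that, for some $t\ge1$, a subject follows one of these regimes through time $t-1$ and has probability zero of continuing it at time $t$.

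\begin{corollary}[Only baseline weighting is identified]\label{cor:direct}
Suppose the weighted effect $\theta=\E[\Omega\{Y(\ov a)-Y(\ov a')\}]$ is identified. Then there is a function $f$ such that, in every model, $\E(\Omega\mid X_1)=f(X_1)$ and
\[
\theta=\E[f(X_1)\{Y(\ov a)-Y(\ov a')\}].
\]
Moreover, $f(X_1)=0$ almost surely on $\{\PP(\mathcal V\mid X_1)>0\}$.
\end{corollary}

An identified direct weighting must therefore discard every baseline stratum in which a later violation can occur. If violations can occur in all strata, only $\theta=0$ remains. As with principal strata (Frangakis and Rubin, 2002), the obstacle is that the joint law of covariates across regimes is unknown.

\begin{example}\label{ex:cross}
Let $T=2$, let $X_1$ be constant, and let $A_1$ be a fair coin. For $U$ uniform on $\{0,1,2\}$ and a fixed $j\in\{0,1,2\}$, let $X_2=U$ if $A_1=1$ and $X_2=U+j \pmod 3$ if $A_1=0$. Let $A_2=1-A_1$ if $X_2=0$, and let $A_2$ be a fair coin otherwise. Finally, let $Y=X_2$. These three models have independent errors and the same observed distribution.

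Let $\Omega$ indicate that the natural propensity scores for both $(1,1)$ and $(0,0)$ exceed $1/4$ at both timepoints. This happens when $X_2$ is non-zero under both regimes. For $j=0,1,2$, respectively,
\[
\E[\Omega\{Y(1,1)-Y(0,0)\}]=0,\ -\tfrac13,\ \tfrac13,\qquad \E\{Y(1,1)-Y(0,0)\mid\Omega=1\}=0,\ -1,\ 1.
\]
\end{example}

The second quantity is the cross-world trimmed effect that McClean et al.\ (2025, Section 4.2) set aside as unimplementable. The first is a cumulative cross-world weighted effect, for which McClean and D\'iaz (2025, Theorem 1) state an identification formula under Assumption~\ref{as:sr}. The example shows that a further cross-world assumption is needed.

\subsection{The variance of a weighted effect}

Let $\mathcal R_n(\theta)$ be the minimax mean squared error for $\theta$ from $n$ observations, over models with $|Y|\le1$, when the design is known.

\begin{proposition}\label{prop:var}
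If $\theta$ is identified with score $M$, then $n\mathcal R_n(\theta)\le\|M\|^2$ and $n\mathcal R_n(\theta)\to\|M\|^2\in[0,\infty]$.
\end{proposition}

We therefore call $\|M\|^2$ the \emph{variance} of the effect.

\section{Sign preservation and its cost}\label{sec:sign}

Since we cannot isolate the difference between two regimes, we ask for less. In this section, $\theta$ is an identified normalized effect with score $M$.

\begin{definition}
The effect $\theta$ \emph{preserves sign} if $\theta\ge0$ in every model in which $\ov a\mapsto Y(\ov a)$ is almost surely non-decreasing.
\end{definition}

In words, if additional treatment never lowers anyone's outcome, the effect should not be negative. The contrast of always and never treating has this property, as does \eqref{eq:wate}.

\begin{proposition}[Criterion for sign preservation]\label{prop:sign}
The effect $\theta$ preserves sign if and only if $\E\{ML\,g(\ov A_T)\}\ge0$ for every tilt $L$ and every non-decreasing function $g$.
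\end{proposition}

Thus the first intervention must assign stochastically more treatment than the second under every tilted covariate process. This is demanding, because earlier treatment can change the covariates that determine later treatment.

\begin{theorem}[Positivity violations]\label{thm:violation}
Suppose $\theta$ preserves sign, and that for some $t\ge2$ one of the following holds:
\begin{enumerate}[(a)]
\item $\PP(\pi_t=0\mid H_{t-1},A_{t-1})>0$ and $\PP(\pi_t=1\mid H_{t-1},A_{t-1})>0$ almost surely;
\item $\E(\pi_t^{-1}\mid H_{t-1},A_{t-1})=\E\{(1-\pi_t)^{-1}\mid H_{t-1},A_{t-1}\}=\infty$ almost surely, and $\|M\|<\infty$.
\end{enumerate}
Then $M_{t-1}=0$, so the two interventions in Theorem~\ref{thm:complete} generate the same distribution through time $t-1$. If $t=T$, then $\theta=\E[f(H_T)\{Y(\ov A_{T-1},1)-Y(\ov A_{T-1},0)\}]$ for some $f$.
\end{theorem}

Case (a) describes exact violations and case (b) practical ones. In either case, violations at the last visit leave only single-timepoint effects of the last treatment. The next result shows that sign preservation is costly even under strict overlap.

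\begin{assumption}[Time-varying confounding]\label{as:conf}
There are constants $\rho,\delta>0$ and $b_2,\dots,b_T$ such that, for $t\ge2$ and almost surely,
\[
\PP(\pi_t\le b_t-\delta\mid H_{t-1},A_{t-1})\ge\rho,\qquad \PP(\pi_t\ge b_t+\delta\mid H_{t-1},A_{t-1})\ge\rho.
\]
\end{assumption}

Assumption~\ref{as:conf} says that new covariates can move the propensity score to either side of a fixed level. It holds, for example, if the logit of $\pi_t$ is a uniformly bounded function of the past plus a standard normal innovation in $X_t$. Write $\kappa=\rho\delta$, and define the \emph{number of treatments changed} as
\[
k=\sum_{t=1}^T|\E(D_t-D_t')|=\sum_{t=1}^T|\E(MA_t)|.
\]
The longitudinal interventional flip effect of McClean et al.\ (2025) is $\theta/(k/T)$.

\begin{theorem}[The cost of sign preservation]\label{thm:cost}
Suppose Assumption~\ref{as:conf} holds, $\theta$ preserves sign, and $k>0$.
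\begin{enumerate}[(a)]
\item The variance satisfies
\[
\|M\|^2\ge4\big\{e^{\kappa^2k/6-1}-1\big\}\qquad\text{and}\qquad \|M\|/k\ge\kappa^2/6.
\]
\item Suppose $k\ge24\kappa^{-2}\{1+\log(1+n)\}$. For every estimator $\wh\psi$ based on $n$ observations and the known design, there is a model with $|Y|\le1$ in which
\[
\PP\left(\left|\wh\psi-\frac{\theta}{k/T}\right|\ge\frac\kappa5\right)\ge\frac14.
\]
\end{enumerate}
\end{theorem}

The constants do not depend on $T$. By (b), an estimable sign-preserving effect changes only $O(\log n)$ treatments, however long the study. By (a), its variance per treatment changed does not tend to zero as visits accumulate. The exponential order in (a) is sharp: if all $\pi_t\in[\varepsilon,1-\varepsilon]$, giving versus withholding the last $k$ treatments preserves sign and has variance at most $2\varepsilon^{-k}$.

\section{Longitudinal overlap weights}\label{sec:overlap}

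We now drop the sign requirement and minimize variance. Fix a dose $N=\nu(\ov A_T)$, for instance the number of treatments. An identified effect with $\E(MN)\ne0$ has the \emph{standardized} version
\[
\psi_M=\frac{\E(MY)}{\E(MN)},
\]
which is the change in outcome per unit change in dose. By Proposition~\ref{prop:var}, its variance is $\|M\|^2/\{\E(MN)\}^2$.

For a bounded function $G$ of the data, define
\[
m_t^G=\E(G\mid H_t,A_t),\qquad v_t^G=\E(G\mid H_t),\qquad d_t^G=m_t^G-v_t^G=\Delta_t^G(H_t)(A_t-\pi_t).
\]
Here $\Delta_t^G=\E(G\mid H_t,A_t=1)-\E(G\mid H_t,A_t=0)$ if $0<\pi_t<1$, and $\Delta_t^G=0$ otherwise. It is the effect on $G$ of switching treatment at time $t$ and letting later treatments take their natural course. Let $M^*=\sum_td_t^N$ and $I=\|M^*\|^2$. We assume $I>0$, since otherwise no identified effect changes the mean dose.

\begin{definition}[Longitudinal overlap effect]
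\begin{equation}\label{eq:beta}
\beta=\frac{\E(M^*Y)}{I}=\frac{\sum_{t=1}^T\E\{\pi_t(1-\pi_t)\,\Delta_t^N\Delta_t^Y\}}{\sum_{t=1}^T\E\{\pi_t(1-\pi_t)\,(\Delta_t^N)^2\}}.
\end{equation}
\end{definition}

In words, $\beta$ averages the effects per unit dose, $\Delta_t^Y/\Delta_t^N$, over timepoints and histories. The weight is the usual overlap weight times the squared effect of the switch on the total dose. When $T=1$ and $N=A_1$, $\beta$ is the usual overlap effect. If $Y(\ov a)-b\,\nu(\ov a)$ does not depend on $\ov a$, then $\beta=b$.

\begin{theorem}[Optimality]\label{thm:optimal}
The following hold for every design with $I>0$.
\begin{enumerate}[(a)]
\item Fix $0<c<1/\{T(\max\nu-\min\nu)\}$. Let $\ov D^+$ target $\alpha_t^+=\one(\Delta_t^N>0)$ and let $\ov D^-$ target $\alpha_t^-=1-\alpha_t^+$, with weights
\begin{equation}\label{eq:optflip}
f_t^\pm=\frac{c\,|\Delta_t^N|\,\pi_t(\alpha_t^\pm\mid H_t)}{1\pm cM^*_{t-1}}.
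\end{equation}
Then $\beta=\E\{Y(\ov D^+)-Y(\ov D^-)\}\big/\E\{\nu(\ov D^+)-\nu(\ov D^-)\}$.
\item Every standardized identified effect has variance at least $1/I$. Equality holds if and only if its score is a multiple of $M^*$, in which case it equals $\beta$.
\item In the family of distributions with $Y\in\{-1,1\}$ and $\E(Y\mid O)=bM^*$, every standardized identified effect equals $b$. Every estimator of $b$ has worst-case mean squared error at least $\{1+o(1)\}/(nI)$ over this family.
\end{enumerate}
\end{theorem}

Part (c) shows that choosing the weights from the data cannot improve on (b). The denominator in \eqref{eq:optflip} is the likelihood ratio accumulated so far. Dividing by it makes the contributions of successive timepoints add rather than multiply, which removes the exponential variance.

\begin{remark}[Absolute standardization]
Let $N_s=\sum_ts_tA_t$ for $s\in\{-1,1\}^T$. Since $k=\max_s\E(MN_s)$, the variance of $\theta/k$ is minimized by the overlap score for the dose $N_s$ with the largest $I$. This gives the optimal weights for the standardization of McClean et al.\ (2025).
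\end{remark}

\begin{remark}[When the overlap effect has the right sign]\label{rem:mono}
Let $\ov A^{t,a}$ be the treatment sequence that results from setting $A_t=a$ and intervening at no other time. By Assumption~\ref{as:sr}, wherever $0<\pi_t<1$,
\[
\Delta_t^Y=\E\{Y(\ov A^{t,1})-Y(\ov A^{t,0})\mid H_t\},
\]
and likewise for $N$. Suppose $\nu$ is non-decreasing and $\ov A^{t,1}\ge\ov A^{t,0}$ at these histories, which is an analogue of the monotonicity of Imbens and Angrist (1994). Then \eqref{eq:beta} is non-negative whenever the potential outcomes are non-decreasing. The condition on $\ov A^{t,a}$ is automatic if treatment, once started, is never stopped. Section~\ref{sec:sign} shows that some such condition is needed.
\end{remark}

\section{Estimation and inference}\label{sec:est}

We now treat the design as unknown. For $G\in\{Y,N\}$, let
\[
\Phi_G=\sum_{t=1}^T\big\{(G-v_t^G)(N-v_t^N)-(G-m_t^G)(N-m_t^N)\big\}.
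\]
Then $\E(\Phi_G)=\sum_t\E(d_t^Gd_t^N)$, so $\beta=\E(\Phi_Y)/\E(\Phi_N)$. The numerator and denominator are thus sums of differences of expected conditional covariances.

\subsection{Efficient influence function}

Let $R=Y-\beta N$, and let $J=\sum_t\|d_t^R\|^2$, which measures effect heterogeneity. Let $s_G^2$ be the smallest constant such that $\E\{(G-v_t^G)^2\mid H_t,A_t\}\le s_G^2$ almost surely for all $t$.

\begin{proposition}\label{prop:eif}
The nonparametric efficient influence function of $\beta$ is $\varphi=\Phi/I$, where $\Phi=\Phi_Y-\beta\Phi_N$. It satisfies
\[
\|\varphi\|\le\frac{3\,(s_R\sqrt I+s_N\sqrt J)}{I}.
\]
If $|Y|\le1$, then $\|\varphi\|\le6I^{-1/2}(1+s_NI^{-1/2})$. If $J=0$ and $|R|\le1$, then $\|\varphi\|^2\le1/I$.
\end{proposition}

These bounds involve no inverse propensity scores and no explicit factor of $T$. When $s_N^2=O(I)$, the variance is within a constant factor of the bound in Theorem~\ref{thm:optimal}, which assumed a known design. For the number of treatments, $s_N\le T$ always holds.

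\subsection{Doubly robust-style estimator}

\begin{algorithm}\label{alg}
Assume independent training and evaluation samples, the latter of size $n$.
\begin{enumerate}
\item In the training sample, for each $t$, regress $Y$ and $N$ on $H_t$ and on $(H_t,A_t)$, obtaining bounded estimates $\wh v_t^G$ and $\wh m_t^G$.
\item In the evaluation sample, substitute these into $\Phi_Y$ and $\Phi_N$, and output
\[
\wh\beta=\frac{\PP_n\wh\Phi_Y}{\PP_n\wh\Phi_N},\qquad \wh\sigma^2=\frac{\PP_n\{(\wh\Phi_Y-\wh\beta\,\wh\Phi_N)^2\}}{(\PP_n\wh\Phi_N)^2}.
\]
\end{enumerate}
\end{algorithm}

Every regression has an observed response, so errors do not propagate through pseudo-outcomes. Let $\epsilon_t^G=\|\wh v_t^G-v_t^G\|+\|\wh m_t^G-m_t^G\|$ and $\wh\Phi=\wh\Phi_Y-\beta\wh\Phi_N$.

\begin{theorem}[Bias and weak convergence]\label{thm:clt}
Conditional on the training sample, $|\E(\wh\Phi_G-\Phi_G)|\le\sum_t\epsilon_t^G\epsilon_t^N$. Now let $T$ and the distribution vary with $n$, with $\varsigma=\|\Phi\|>0$, and suppose that
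\begin{enumerate}[(i)]
\item $\sum_t\epsilon_t^N(\epsilon_t^Y+|\beta|\epsilon_t^N)=o_\PP(\varsigma/\sqrt n)$;
\item $\|\wh\Phi-\Phi\|=o_\PP(\varsigma)$ and $\sum_t(\epsilon_t^N)^2+\|\wh\Phi_N\|/\sqrt n=o_\PP(I)$;
\item $\E\{\Phi^2\one(|\Phi|>c\varsigma\sqrt n)\}=o(\varsigma^2)$ for every $c>0$.
\end{enumerate}
Then $\wh\sigma/\|\varphi\|\to1$ in probability, and $\sqrt n(\wh\beta-\beta)/\wh\sigma\rightsquigarrow N(0,1)$.
\end{theorem}

For a fixed distribution and uniformly bounded estimates, these conditions hold if all regressions converge faster than $n^{-1/4}$, as in Chernozhukov et al.\ (2018). No form of positivity is required.

\section{Illustration}\label{sec:illus}

Let the $X_t$ be drawn independently of the past, uniformly from $\{1/4,3/4\}$, and let $\pi_t=X_t$ and $N=\sum_tA_t$. Assumption~\ref{as:conf} holds with $\kappa=1/8$. Here $\Delta_t^N=1$, $I=3T/16$, and $s_N^2\le1+T/4$.

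Consider flips toward always and never treating with a constant weight $f$. Their likelihood ratios are products of independent factors, $1+f(A_t-\pi_t)/\pi_t$ and $1-f(A_t-\pi_t)/(1-\pi_t)$, respectively. Hence
\[
k=fT,\qquad \|M\|^2=2\{(1+5f^2/3)^T-(1-f^2)^T\}.
\]
The choice $f=1$ gives the static contrast, and $f=3/16$ gives the per-timepoint overlap weights of McClean et al.\ (2025). Table~\ref{tab} compares the variances.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\toprule
\textbf{Effect} & $T=10$ & $T=50$ & $T=200$\\
\midrule
Always versus never treated & $3.6\times10^2$ & $1.6\times10^{18}$ & $7.8\times10^{80}$\\
Flips with per-timepoint overlap weights & $0.61$ & $0.39$ & $1.3\times10^2$\\
Overlap effect of the last treatment & $5.3$ & $5.3$ & $5.3$\\
Longitudinal overlap effect & $0.53$ & $0.11$ & $0.027$\\
\bottomrule
\end{tabular}
\caption{Variance per treatment changed, $\|M\|^2/k^2$.}\label{tab}
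\end{table}

The overlap effect also corresponds to a substantial change in treatment. Every tilt satisfies $\E(LM^*)=0$ and $\E\{L(M^*)^2\}=I$, so $\E\{L(M^*)^+\}\le\sqrt I/2$. By Theorem~\ref{thm:complete}(c), $2M^*/\sqrt I$ is the score of a difference of two flip interventions. This difference changes $\sqrt{3T}/2$ treatments and has variance $4$. By Theorem~\ref{thm:cost}, a sign-preserving effect that changes as many treatments has variance exponential in $\sqrt T$.

\section{Discussion}\label{sec:disc}

We have described the options for weighting with longitudinal data. Every identified normalized effect is a flip effect, so implementability costs nothing. The real tradeoff is between sign preservation and precision. Under time-varying confounding, an analyst who requires the first can change only a logarithmic number of treatments, and under two-sided positivity violations can compare only the last. An analyst who prefers the second should use the longitudinal overlap effect, whose sign is reliable under the monotonicity condition of Remark~\ref{rem:mono}.

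\bigskip

Our results have limits. They concern binary treatments and contrasts that are linear in the potential outcomes. Additional structure, such as covariates unaffected by treatment, would enlarge the identified class. The optimality criterion is worst-case variance over bounded outcomes, and the constants in Theorem~\ref{thm:cost} are not optimized. A natural next step is to find the sign-preserving effect of minimal variance in a given design, which by Proposition~\ref{prop:sign} is a convex problem.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Blandhol, C., Bonney, J., Mogstad, M., and Torgovitsky, A. (2022). When is TSLS actually LATE? NBER Working Paper 29709.

Chernozhukov, V., Chetverikov, D., Demirer, M., Duflo, E., Hansen, C., Newey, W., and Robins, J. (2018). Double/debiased machine learning for treatment and structural parameters. \emph{Econometrics Journal}, 21, C1--C68.

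Crump, R., Hotz, V., Imbens, G., and Mitnik, O. (2009). Dealing with limited overlap in estimation of average treatment effects. \emph{Biometrika}, 96, 187--199.

D\'iaz, I., Williams, N., Hoffman, K., and Schenck, E. (2023). Nonparametric causal effects based on longitudinal modified treatment policies. \emph{JASA}, 118, 846--857.

F\"ollmer, H. and Kabanov, Y. (1998). Optional decomposition and Lagrange multipliers. \emph{Finance and Stochastics}, 2, 69--81.

Frangakis, C. and Rubin, D. (2002). Principal stratification in causal inference. \emph{Biometrics}, 58, 21--29.

Garsia, A. (1973). \emph{Martingale Inequalities}. Benjamin.

Gill, R. and Levit, B. (1995). Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. \emph{Bernoulli}, 1, 59--79.

Imbens, G. and Angrist, J. (1994). Identification and estimation of local average treatment effects. \emph{Econometrica}, 62, 467--475.

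Kennedy, E. (2019). Nonparametric causal effects based on incremental propensity score interventions. \emph{JASA}, 114, 645--656.

Kramkov, D. (1996). Optional decomposition of supermartingales and hedging contingent claims in incomplete security markets. \emph{Probability Theory and Related Fields}, 105, 459--479.

Lai, I. and Wager, S. (2026). Estimating dynamic infinitesimal policy effects under sequential unconfoundedness. arXiv:2604.05639.

Lewis, G. and Syrgkanis, V. (2020). Double/debiased machine learning for dynamic treatment effects via g-estimation. arXiv:2002.07285.

Li, F., Morgan, K., and Zaslavsky, A. (2018). Balancing covariates via propensity score weighting. \emph{JASA}, 113, 390--400.

McClean, A. and D\'iaz, I. (2025). Propensity score weighting across counterfactual worlds: longitudinal effects under positivity violations. arXiv:2507.10774.

McClean, A., Levis, A., Williams, N., and D\'iaz, I. (2025). Longitudinal weighted and trimmed treatment effects with flip interventions. arXiv:2506.09188.

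Petersen, M., Porter, K., Gruber, S., Wang, Y., and van der Laan, M. (2012). Diagnosing and responding to violations in the positivity assumption. \emph{Statistical Methods in Medical Research}, 21, 31--54.

Richardson, T. and Robins, J. (2013). Single world intervention graphs (SWIGs). Working Paper 128, CSSS, University of Washington.

Robins, J. (1986). A new approach to causal inference in mortality studies with a sustained exposure period. \emph{Mathematical Modelling}, 7, 1393--1512.

Robins, J. (1994). Correcting for non-compliance in randomized trials using structural nested mean models. \emph{Communications in Statistics: Theory and Methods}, 23, 2379--2412.

Robins, J., Li, L., Tchetgen, E., and van der Vaart, A. (2008). Higher order influence functions and minimax estimation of nonlinear functionals. \emph{IMS Collections}, 2, 335--421.

Small, D., Tan, Z., Ramsahai, R., Lorch, S., and Brookhart, M. (2017). Instrumental variable estimation with a stochastic monotonicity assumption. \emph{Statistical Science}, 32, 561--579.

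Vansteelandt, S. and Dukes, O. (2022). Assumption-lean inference for generalised linear model parameters. \emph{JRSS-B}, 84, 657--685.
\par\endgroup

\appendix
\section*{Appendix}

Appendix~\ref{app:complete} proves the results in Section~\ref{sec:complete}, Appendix~\ref{app:sign} those in Section~\ref{sec:sign}, and Appendix~\ref{app:est} those in Sections~\ref{sec:overlap} and~\ref{sec:est}.

\section{Proofs for Section~\ref{sec:complete}}\label{app:complete}

\subsection{Helper results}

Part (a) of the first lemma is the usual identification formula (D\'iaz et al., 2023; McClean et al., 2025). We prove it because our targets depend on the history.

\begin{lemma}\label{lem:flip}
(a) A flip intervention with likelihood ratio $W$ satisfies $\E\{Y(\ov D)\}=\E(WY)$ in every model. (b) A function $W$ of $O$ is the likelihood ratio of a flip intervention if and only if $W\ge0$ and $W-1\in\T$.
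\end{lemma}

\begin{proof}
Let $r_t=Q_t(A_t\mid H_t)/\pi_t(A_t\mid H_t)$. Note that $Q_t(a\mid H_t)=0$ whenever $\pi_t(a\mid H_t)=0$.

(a) Let $Y^{(t)}$ be the outcome when the intervention is applied only from time $t$ onward, so that $Y^{(1)}=Y(\ov D)$ and $Y^{(T+1)}=Y$. Let $\xi=(\underline U_{X,t+1},\underline U_{A,t+1},U_Y,\underline V_{t+1})$. For some function $y$, we have $Y^{(t+1)}=y(H_t,A_t,\xi)$, and $Y^{(t)}$ is the same expression with $A_t$ replaced by its flipped value. Since $(A_t,V_t)\ind\xi\mid H_t$,
\[
\E(Y^{(t)}\mid H_t)=\sum_aQ_t(a\mid H_t)\,\E\{y(H_t,a,\xi)\mid H_t\}=\E(r_tY^{(t+1)}\mid H_t).
\]
Multiply by $\prod_{s<t}r_s$, take expectations, and iterate over $t$.

(b) Necessity follows from $\E(r_t\mid H_t)=1$. Conversely, let $W_t=\E(W\mid H_t,A_t)\ge0$, so that $\E(W_t\mid H_t)=W_{t-1}$. Set
\[
Q_t(a\mid H_t)=\pi_t(a\mid H_t)\,W_t(H_t,a)/W_{t-1}
\]
where $W_{t-1}>0$ and these two numbers sum to one. Set $Q_t=\pi_t$ elsewhere. Because $W_{t-1}=0$ implies $W_t=0$, we have $\prod_tr_t=W$ almost surely. Choose a target $\alpha$ with $Q_t(\alpha\mid H_t)\ge\pi_t(\alpha\mid H_t)$, and let
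\begin{equation}\label{eq:ftoq}
f_t=\frac{Q_t(\alpha\mid H_t)-\pi_t(\alpha\mid H_t)}{1-\pi_t(\alpha\mid H_t)},\qquad\text{with }0/0=0.
\end{equation}
This satisfies Definition~\ref{def:flip} and yields $Q_t$.
\end{proof}

The second lemma is a form of the optional decomposition theorem, with the residuals $A_t-\pi_t$ in the role of asset returns.

\begin{lemma}\label{lem:hedge}
Let $F\ge0$ be a function of $O$ with $\E(FL)\le1$ for every tilt $L$. Then there is a $W$ with $W-1\in\T$ and $W\ge F$ almost surely.
\end{lemma}

\begin{proof}
Set $F_T=F$ and define backwards, with values in $[0,\infty]$ and $0\cdot\infty=0$,
\[
S_t(h_t)=\sum_a\pi_t(a\mid h_t)F_t(h_t,a),\qquad F_{t-1}=\operatorname*{ess\,sup}_{x_t\sim K_t}S_t.
\]
These are measurable, since $\{F_{t-1}>c\}=\{K_t(S_t>c)>0\}$.

We first show that the constant $F_0$ is at most one. For an integer $j\ge1$, set $F_T^j=\min(F,j)$ and define backwards
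\[
S_t^j=\sum_a\pi_t(a\mid h_t)F_t^j(h_t,a),\qquad \ell_t^j=\frac{e^{jS_t^j}}{\int e^{jS_t^j}dK_t},\qquad F_{t-1}^j=\int S_t^j\ell_t^j\,dK_t.
\]
All $S_t^j$ lie in $[0,j]$, so $L^j=\prod_t\ell_t^j$ is a tilt, and $F_0^j=\E\{\min(F,j)L^j\}\le1$. We claim that $\liminf_jF_t^j\ge F_t$ pointwise. This is clear for $t=T$. If it holds at $t$, then $\liminf_jS_t^j\ge S_t$. By convexity of the cumulant generating function, for any $c<F_{t-1}$,
\[
F_{t-1}^j\ge j^{-1}\log\int e^{jS_t^j}dK_t\ge c+j^{-1}\log K_t(S_t^j>c).
\]
Fatou's lemma gives $\liminf_jK_t(S_t^j>c)\ge K_t(S_t>c)>0$. This proves the claim at $t-1$, and hence $F_0\le1$.

Next, $S_t\le F_{t-1}$ almost surely, so $\E F_t=\E S_t\le\E F_{t-1}\le\dots\le1$. Thus all these variables are integrable. Let $W_t=1+\sum_{s\le t}(F_s-S_s)$. Since $\E(F_s-S_s\mid H_s)=0$, we have $W_T-1\in\T$. Finally, $W_0\ge F_0$, and $W_{t-1}\ge F_{t-1}$ implies $W_t\ge F_{t-1}-S_t+F_t\ge F_t$. Take $W=W_T$.
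\end{proof}

\subsection{Proof of Theorem~\ref{thm:complete}}

\begin{proof}
Suppose $\theta$ is identified.

\emph{Step 1: $\theta=\E(MY)$.} Consider the reference models with independent uniform exogenous variables, in which $X_t$ is generated from $K_t$ and $A_t=\one(U_{A,t}\le\pi_t)$. They differ only in $f_Y$. They therefore share the weights $\Omega_{\ov a}$, which are independent of $U_Y$. Define the finite signed measure
\[
\Lambda(\mathcal S)=\E\Big[\sum_{\ov a}\Omega_{\ov a}\one\{O(\ov a)\in\mathcal S\}\Big].
\]
In a reference model, $\theta=\int\mu\,d\Lambda$, where $\mu(o)=\int_0^1f_Y(o,u)\,du$ is a version of $\E(Y\mid O=o)$. If $\PP(O\in\mathcal S)=0$, the outcome equations $\one(o\in\mathcal S)$ and $0$ give the same observed distribution, so $\Lambda(\mathcal S)=0$. Hence $\Lambda$ has an integrable density $M$ with respect to the design, and $\theta=\E(MY)$ in every reference model.

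Every model shares its observed distribution with a reference model, obtained by taking $f_Y$ to be the conditional quantile function of $Y$. So $\theta=\E(MY)$ in every model. Varying $Y$ shows that $M$ is unique.

\emph{Step 2: test models.} Fix a tilt $L=\prod_t\ell_t$, a bounded function $g$, and $\eta\in(0,1)$ with $\eta\ell_t\le1$ for all $t$. Let $U_{X,t}$ consist of a Bernoulli$(\eta)$ variable $B_t$ and a uniform variable. Use the uniform variable to generate
\[
X_t\sim\ell_t\,dK_t\ \text{ if }B_t=1,\qquad X_t\sim\frac{1-\eta\ell_t}{1-\eta}\,dK_t\ \text{ if }B_t=0.
\]
Generate treatments as in Step 1, and take all the variables just introduced to be independent. Finally, let $U_Y=B=\prod_tB_t$ and $Y=B\,g(O)$.

Averaging over $B_t$ returns $K_t$, so the design is unchanged. Assumption~\ref{as:sr} holds because $U_{A,t}$ is independent of all other exogenous variables jointly. So this is a model. In it, $\PP(B=1)=\eta^T$, and given $B=1$ the law of $O$ has density $L$ with respect to the design. The variable $B$ is the same under all regimes, so $Y(\ov a)=B\,g\{O(\ov a)\}$. Equating Definition~\ref{def:we} with $\E(MY)$ and dividing by $\eta^T$ gives
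\begin{equation}\label{eq:test}
\E\{ML\,g(O)\}=\E\Big[\sum_{\ov a}\Omega_{\ov a}\,g\{O(\ov a)\}\ \Big|\ B=1\Big].
\end{equation}

\emph{Step 3: $M$ is a score.} Taking $g=1$ in \eqref{eq:test} gives $\E(ML)=0$ for every tilt. In particular, $M_0=0$. Let $\gamma(H_t)$ be bounded and let $\bar\gamma=\int\gamma\,dK_t$. For small $c>0$, $1+c(\gamma-\bar\gamma)$ is a tilt. Therefore
\[
\E(M\gamma)=\E(M\bar\gamma)=\E(M_{t-1}\bar\gamma)=\E(M_{t-1}\gamma).
\]
Hence $\E(M\mid H_t)=M_{t-1}$, which proves (a).

\emph{Step 4: parts (c) and (b).} Suppose $M\in\T$ and $\E(M^+L)\le1$ for all tilts. Lemma~\ref{lem:hedge} gives $W\ge M^+$ with $W-1\in\T$. Then $W'=W-M$ is non-negative and $W'-1\in\T$. By Lemma~\ref{lem:flip}, $W$ and $W'$ are likelihood ratios of flip interventions, and $\E(MY)=\E\{Y(\ov D)-Y(\ov D')\}$. Conversely, if $M=W-W'$ for two such ratios, then $\E(M^+L)\le\E(WL)=1$. This proves (c).

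If $\theta$ is normalized, then $\sum_{\ov a}\Omega_{\ov a}^+\le1$. Taking $g=\one(M>0)$ in \eqref{eq:test} gives $\E(M^+L)\le1$, so (c) supplies the two interventions. The other direction of (b) is Lemma~\ref{lem:flip}(a).
\end{proof}

\subsection{Proposition~\ref{prop:ie}}

\begin{proof}
The reference models already have independent errors. Here and in Appendix~\ref{app:sign}, test models serve only to establish inequalities $\E(FL)\le c$ for all tilts, where $c$ is a constant and $F$ is a fixed integrable function. The functions used are $\pm M$, $M^+$, and $-Mg(\ov A_T)$.

Suppose first that every $\ell_t$ takes values in $\{0,1/\eta\}$. Then $B_t=\eta\ell_t\{H_t(\ov a)\}$ almost surely for every $\ov a$. The outcome equation can therefore be written as $Y=\eta^TL(O)g(O)$, which does not involve $U_Y$, and the errors are independent. So the inequalities hold for these tilts.

Now take any tilt with $\ell_t\le1/\eta$. Set $F_T=F$ and proceed backwards. Let $S_t=\E(F_t\mid H_t)$, and let $\mathcal G_t$ be a set of $K_t$-probability $\eta$ on which $S_t$ is largest. Ties can be split measurably because $K_t$ is atomless. Put $\ell_t^*=\one(\mathcal G_t)/\eta$ and $F_{t-1}=\int S_t\ell_t^*\,dK_t$. The Neyman--Pearson lemma gives $F_{t-1}\ge\int S_t\ell_t\,dK_t$. By induction, $\E(FL)\le F_0=\E(F\prod_t\ell_t^*)\le c$.
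\end{proof}

\subsection{Corollary~\ref{cor:direct}}

\begin{proof}
The outcome $Y=\operatorname{sign}(M)\one(\ov A_T\notin\{\ov a,\ov a'\})$ gives $\theta=0$, so $M$ vanishes outside the two regimes. Hence $M_t=0$ unless $\ov A_t\in\{\ov a_t,\ov a_t'\}$. Since $M$ is a score and $a_1\ne a_1'$, we may define
\[
f(X_1)=\pi_1(a_1\mid X_1)M_1(X_1,a_1)=-\pi_1(a_1'\mid X_1)M_1(X_1,a_1').
\]
For $t\ge2$, on $\{\ov A_{t-1}=\ov a_{t-1}\}$, the score property reads
\begin{equation}\label{eq:flow}
M_{t-1}=\pi_t(a_t\mid H_t)M_t(H_t,a_t).
\end{equation}
Thus $M_t=f(X_1)/\prod_{s\le t}\pi_s(a_s\mid H_s)$ on $\{\ov A_t=\ov a_t\}$. The same holds for $\ov a'$ with $-f$.

If a subject follows $\ov a$ through time $t-1$ and $\pi_t(a_t\mid H_t)=0$, then $f(X_1)=0$. This follows from \eqref{eq:flow} if $t\ge2$, and from the definition of $f$ if $t=1$. The same holds for $\ov a'$. So $f(X_1)=0$ almost surely on $\mathcal V$, and hence on $\{\PP(\mathcal V\mid X_1)>0\}$.

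Both regimes therefore satisfy positivity in the strata where $f\ne0$. The usual inverse probability weighting identity gives $\E(MY)=\E[f(X_1)\{Y(\ov a)-Y(\ov a')\}]$. Finally, in any model, replace the outcome by $\gamma(X_1)\one(\ov A_T=\ov a)$ for a bounded $\gamma$. This gives $\E(\Omega\gamma)=\E(f\gamma)$, so $\E(\Omega\mid X_1)=f(X_1)$.
\end{proof}

\subsection{Proposition~\ref{prop:var}}

\begin{proof}
The unbiased estimator $\PP_n(MY)$ gives the upper bound. For the lower bound, fix a bounded $\gamma(O)$ with $\|\gamma\|>0$. Let $Y\in\{-1,1\}$ with $\E(Y\mid O)=b\gamma$, for $|b|\le c$ and $c$ small. The Fisher information for $b$ is $i(b)=\E\{\gamma^2/(1-b^2\gamma^2)\}$.

The van Trees inequality (Gill and Levit, 1995) bounds the worst-case mean squared error for $b$ from below by $1/\{n\sup_bi(b)+i_0\}$. Here $i_0$ is the finite information of a fixed smooth prior on $[-c,c]$ that vanishes at the endpoints. Since $\theta=b\,\E(M\gamma)$, letting $n\to\infty$ and then $c\to0$ gives
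\[
\liminf_nn\mathcal R_n(\theta)\ge\{\E(M\gamma)\}^2/\|\gamma\|^2.
\]
Take $\gamma=M\one(|M|\le j)$ and let $j\to\infty$.
\end{proof}

\section{Proofs for Section~\ref{sec:sign}}\label{app:sign}

\subsection{Proposition~\ref{prop:sign}}

\begin{proof}
For necessity, use the test model with a non-decreasing $g$. Then $Y(\ov a)=Bg(\ov a)$ is non-decreasing, so $0\le\theta=\eta^T\E\{MLg(\ov A_T)\}$.

For sufficiency, fix a model. For an integrable function $F$ of $O$, let
\[
F^\circ(\ov a)=F\{O(\ov a)\}\prod_{t=1}^T\pi_t\{a_t\mid H_t(\ov a)\}.
\]
Then
\begin{equation}\label{eq:circ}
\E\{\one(\ov A_T=\ov a)F(O)Y\}=\E\{F^\circ(\ov a)Y(\ov a)\}.
\end{equation}
To see this, write the left side as $\E[\one(\ov A_T=\ov a)F\{O(\ov a)\}Y(\ov a)]$. Then replace $\one(A_t=a_t)$ by $\pi_t\{a_t\mid H_t(\ov a)\}$ for $t=T,\dots,1$ in turn. Each replacement is valid by Assumption~\ref{as:sr}: on $\{\ov A_{t-1}=\ov a_{t-1}\}$, the other factors are functions of $H_t$ and $(\underline U_{X,t+1},U_Y)$.

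Taking $Y=1$ in \eqref{eq:circ} shows that $F\ge0$ almost surely implies $F^\circ(\ov a)\ge0$ almost surely. Also, if $F\in\T$, then $\sum_{\ov a}F^\circ(\ov a)=0$ almost surely. This follows by summing each term $g_t(H_t)(A_t-\pi_t)$ over $a_T,\dots,a_t$.

Let $g$ be non-decreasing with values in $\{0,1\}$, and write $M=W-W'$ as in Theorem~\ref{thm:complete}. The function $W-Mg$ is non-negative, and $\E\{(W-Mg)L\}\le1$ for every tilt. Lemma~\ref{lem:hedge} gives $W''\ge W-Mg$ with $W''-1\in\T$. Thus $Mg\ge W-W''\in\T$, and so $\sum_{\ov a}M^\circ(\ov a)g(\ov a)\ge0$ almost surely.

There are finitely many such $g$, and $\sum_{\ov a}M^\circ(\ov a)=0$. Every non-decreasing function is a constant plus a non-negative combination of these $g$. Hence $\sum_{\ov a}M^\circ(\ov a)Y(\ov a)\ge0$ almost surely when the potential outcomes are non-decreasing. Now \eqref{eq:circ} gives $\theta\ge0$.
\end{proof}

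\subsection{Theorem~\ref{thm:violation}}

\begin{proof}
Write $m=M_{t-1}$ and $w=\E(M_tA_t\mid H_t)$, so that $\E\{M_t(1-A_t)\mid H_t\}=m-w$. Fix $\varepsilon>0$, and let
\[
\mathcal G=\{w\le\min(m,0)+\varepsilon\},\qquad p=\PP(\mathcal G\mid H_{t-1},A_{t-1}).
\]
We claim that $p>0$ almost surely. In case (a), $\mathcal G$ contains $\{\pi_t=0\}$ when $m\ge0$, because $w=0$ there. It contains $\{\pi_t=1\}$ when $m<0$, because $w=m$ there.

In case (b), Cauchy--Schwarz gives $w^2\le\pi_t\E(M_t^2\mid H_t)$ and $(m-w)^2\le(1-\pi_t)\E(M_t^2\mid H_t)$. Outside $\mathcal G$, therefore, $\E(M_t^2\mid H_t)$ is at least $\varepsilon^2/\pi_t$ when $m\ge0$, and at least $\varepsilon^2/(1-\pi_t)$ when $m<0$. So $\E(M_t^2\mid H_{t-1},A_{t-1})=\infty$ on $\{p=0\}$, which must be a null set.

Let $\ell_t=\one(\mathcal G)/p$ where $p\ge1/j$, and $\ell_t=1$ elsewhere. Proposition~\ref{prop:sign} with $g(\ov a)=a_t$ gives
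\[
0\le\E(\ell_tw)\le\E[\{\min(m,0)+\varepsilon\}\one(p\ge1/j)]+\E\{|w|\one(p<1/j)\}.
\]
Let $j\to\infty$ and then $\varepsilon\to0$. We obtain $m\ge0$ almost surely, and $\E m=0$ forces $m=0$. Since $m=W_{t-1}-W'_{t-1}$, the two interventions agree in distribution through time $t-1$. If $t=T$, then $M=g_T(H_T)(A_T-\pi_T)$, and the stated form holds with $f=g_T\pi_T(1-\pi_T)$.
\end{proof}

\subsection{Theorem~\ref{thm:cost}}

The proof shows that sign preservation forces the martingale $M_t$ to move by a fixed fraction of its size at every step. The next lemma shows that it cannot do so for long without becoming large.

Let $\Gamma(c,v)=c\{1+\log(1+v/c^2)\}$, which is increasing in $v$. It is also increasing in $c$: with $y=v/c^2$, its derivative is $1+\log(1+y)-2y/(1+y)$, which is positive because $\log(1+y)\ge y/(1+y)$.

\begin{lemma}\label{lem:entropy}
Let $Z_0,\dots,Z_T$ be a square-integrable martingale, and let $0<c_0\le\dots\le c_T$ satisfy $\E|Z_t|\le c_t$. Then
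\[
\sum_{t=1}^T\frac{(\E|Z_t-Z_{t-1}|)^2}{c_t}\le6\,\Gamma(c_T,\|Z_T\|^2).
\]
\end{lemma}

\begin{proof}
Let $\Psi_c(z)=|z|\log(1+|z|/c)$. It is twice continuously differentiable, with $\Psi_c''(z)\ge1/(c+|z|)$. By Taylor's theorem, the martingale property, and Cauchy--Schwarz,
\[
\E\Psi_{c_t}(Z_t)-\E\Psi_{c_t}(Z_{t-1})\ge\E\left\{\frac{(Z_t-Z_{t-1})^2}{2(c_t+|Z_t|+|Z_{t-1}|)}\right\}\ge\frac{(\E|Z_t-Z_{t-1}|)^2}{6c_t}.
\]
Changing the scale costs little:
\[
\E\Psi_{c_{t-1}}(Z_{t-1})-\E\Psi_{c_t}(Z_{t-1})\le\E|Z_{t-1}|\log(c_t/c_{t-1})\le c_t-c_{t-1}.
\]
Summing over $t$ bounds the left side of the lemma by $6\{\E\Psi_{c_T}(Z_T)+c_T\}$. Finally, apply Jensen's inequality to the sub-probability measure $|Z_T|\,d\PP/c_T$, placing the missing mass at zero. This gives $\E\Psi_{c_T}(Z_T)\le c_T\log(1+\|Z_T\|^2/c_T^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cost}]
Let $u_t=\E|M_t|$ and $e_t=\E|M_t-M_{t-1}|$. The $u_t$ are non-decreasing, and $u_T\le\E(W+W')=2$. Since $\E(MA_t)=\E\{M_t(A_t-1/2)\}$, we have $2k\le\sum_tu_t$.

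\emph{Step 1: $e_t\ge\kappa u_t$.} For $t=1$, $e_1=u_1$. For $t\ge2$, define
\[
\mathcal G=\begin{cases}\{\pi_t\le b_t-\delta\}&\text{where }M_{t-1}\ge0,\\ \{\pi_t\ge b_t+\delta\}&\text{where }M_{t-1}<0.\end{cases}
\]
Let $\ell_t=\one(\mathcal G)/\PP(\mathcal G\mid H_{t-1},A_{t-1})\le1/\rho$, with $\ell_t=1$ on the null set of pasts where Assumption~\ref{as:conf} fails. Apply Proposition~\ref{prop:sign} with $g(\ov a)=a_t-b_t$, and use $\E(M_t-M_{t-1}\mid H_t)=0$:
\[
0\le\E\{\ell_t(M_t-M_{t-1})(A_t-\tfrac12)\}+\E\{\ell_tM_{t-1}(\pi_t-b_t)\}\le\frac{e_t}{2\rho}-\delta u_{t-1}.
\]
So $e_t\ge2\kappa u_{t-1}$. Since $\kappa\le1/2$, it follows that $u_t\le u_{t-1}+e_t\le e_t/\kappa$.

\emph{Step 2: a truncated inequality.} Let $Z=M\one(|M|\le\lambda)$, where $\lambda=\infty$ is allowed if $\|M\|<\infty$. Let $\tau=\E|M-Z|$ and $Z_t=\E(Z\mid H_t,A_t)$. Then
\[
\E|Z_t|\le u_t+\tau,\qquad \E|Z_t-Z_{t-1}|\ge\kappa u_t-2\tau.
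\]
Take $c_t=u_t+\tau+\varepsilon$ in Lemma~\ref{lem:entropy}. Because $x^2/c\ge2\kappa x-\kappa^2c$, the $t$th summand there is at least $\kappa^2u_t-5\kappa\tau-\varepsilon$. Letting $\varepsilon\to0$ gives
\begin{equation}\label{eq:master}
2\kappa^2k-5\kappa T\tau\le6\,\Gamma(u_T+\tau,\|Z\|^2).
\end{equation}

\emph{Step 3: part (a).} We may assume $\|M\|<\infty$. Taking $\lambda=\infty$ gives $\kappa^2k\le3\Gamma(u_T,\|M\|^2)$. The bound $u_T\le2$ yields $\kappa^2k\le6\{1+\log(1+\|M\|^2/4)\}$, which is the first claim. The bound $u_T\le\|M\|$ yields $\kappa^2k\le3(1+\log2)\|M\|\le6\|M\|$, which is the second.

\emph{Step 4: part (b).} Take $\lambda=4n$. Then $\|Z\|^2\le8n$ and $u_T+\tau\le4$. The right side of \eqref{eq:master} is therefore at most $24\{1+\log(1+n)\}\le\kappa^2k$. Hence $T\tau/k\ge\kappa/5$.

Consider the two reference models with $Y=\pm\operatorname{sign}(M)\one(|M|>4n)$. In them, $\theta/(k/T)=\pm T\tau/k$. Generate both samples from the same $O_1,\dots,O_n$. By Markov's inequality, $\PP(|M|>4n)\le1/(2n)$, so the samples coincide with probability at least $1/2$. On that event, the estimator errs by at least $\kappa/5$ in one of the two models. Hence it does so with probability at least $1/4$ in one of them.
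\end{proof}

\section{Proofs for Sections~\ref{sec:overlap} and~\ref{sec:est}}\label{app:est}

\subsection{Theorem~\ref{thm:optimal}}

\begin{proof}
For $M\in\T$ and bounded $G$, the increment $M_t-M_{t-1}$ is a function of $(H_t,A_t)$ with mean zero given $H_t$. Therefore
\[
\E(MG)=\sum_t\E\{(M_t-M_{t-1})d_t^G\}=\E\Big(M\sum_td_t^G\Big).
\]
In particular, $\E(MN)=\E(MM^*)$ and $\E(M^*N)=I$. The same identity gives the second expression in \eqref{eq:beta}.

(a) We have $|M^*|\le T(\max\nu-\min\nu)$. So $W^\pm=1\pm cM^*$ are positive, and $W^\pm-1\in\T$. The construction in Lemma~\ref{lem:flip}(b) gives
\[
Q_t^\pm(1\mid H_t)=\pi_t\pm\frac{c\,\Delta_t^N\pi_t(1-\pi_t)}{1\pm cM^*_{t-1}},
\]
and \eqref{eq:ftoq} becomes \eqref{eq:optflip}. The difference of the two interventions has score $2cM^*$, and so its standardized version is $\beta$.

(b) By Theorem~\ref{thm:complete}(a), every identified effect has a score $M$. If $\|M\|<\infty$, then $\{\E(MN)\}^2=\{\E(MM^*)\}^2\le\|M\|^2I$. Equality holds exactly when $M$ is a multiple of $M^*$.

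(c) In this family, $\E(MY)=b\,\E(MM^*)=b\,\E(MN)$. The risk bound follows from the proof of Proposition~\ref{prop:var} with $\gamma=M^*$.
\end{proof}

\subsection{Proposition~\ref{prop:eif}}

\begin{proof}
The expected conditional covariance $\E\{\operatorname{cov}(G,N\mid H)\}$ has nonparametric efficient influence function $\{G-\E(G\mid H)\}\{N-\E(N\mid H)\}$ minus its mean (Robins et al., 2008). Linearity and the quotient rule give $\varphi=\Phi/I$.

For the bound, write $G-v_t^G=(G-m_t^G)+d_t^G$. This gives
\[
\Phi=P(R,N)+P(N,R)+\sum_td_t^Rd_t^N,\qquad\text{where }P(G,F)=\sum_t(G-m_t^G)d_t^F.
\]
We control these terms by a standard argument for martingales of bounded mean oscillation (Garsia, 1973). Let $m_{T+1}^G=G$, $\zeta_t=m_{t+1}^G-m_t^G$, and $Z_t=\sum_{s\le t}d_s^F$. Then $P(G,F)=\sum_tZ_t\zeta_t$, and these summands are orthogonal. Let $\xi_t=\max_{s\le t}Z_s^2$, with $\xi_0=0$. Then
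\[
\|P(G,F)\|^2\le\sum_t\E(\xi_t\zeta_t^2)=\sum_s\E\Big\{(\xi_s-\xi_{s-1})\sum_{t\ge s}\zeta_t^2\Big\}\le s_G^2\,\E\xi_T\le4s_G^2\|Z_T\|^2.
\]
Here we used $\E(\sum_{t\ge s}\zeta_t^2\mid H_s,A_s)=\operatorname{var}(G\mid H_s,A_s)\le s_G^2$, followed by Doob's inequality. Thus $\|P(R,N)\|\le2s_R\sqrt I$ and $\|P(N,R)\|\le2s_N\sqrt J$.

Similarly, $\E\{\sum_{t\ge s}(d_t^G)^2\mid H_s,A_s\}\le s_G^2$. Apply Cauchy--Schwarz and split the double sum according to which index is larger:
\[
\Big\|\sum_td_t^Rd_t^N\Big\|^2\le\sum_{s,t}\E\{(d_t^R)^2(d_s^N)^2\}\le s_R^2I+s_N^2J.
\]
Adding the three bounds proves the first inequality.

Suppose $|Y|\le1$. Then $|\beta|\le I^{-1/2}$, so $s_R\le2+s_NI^{-1/2}$. Also $J=\|\sum_td_t^Y\|^2-\beta^2I\le\operatorname{var}(Y)\le1$. Substituting gives the second inequality.

Suppose $J=0$. Then $\Phi=P(R,N)$ and $M^*R=\Phi+\sum_tv_t^Rd_t^N$, where the last sum is a score. Moreover,
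\[
\Phi=\sum_{t<T}M_t^*(v_{t+1}^R-m_t^R)+M^*(R-m_T^R).
\]
Each term has mean zero given $(H_t,A_t)$ and, for $t<T$, is a function of $H_{t+1}$. Each term is therefore orthogonal to that score. Hence $\|\Phi\|^2\le\|M^*R\|^2\le I$ when $|R|\le1$.
\end{proof}

\subsection{Theorem~\ref{thm:clt}}

\begin{proof}
Condition on the training sample. Regression residuals are orthogonal to functions of the regressors, so
\[
\E(\wh\Phi_G-\Phi_G)=\sum_t\E\big\{(\wh v_t^G-v_t^G)(\wh v_t^N-v_t^N)-(\wh m_t^G-m_t^G)(\wh m_t^N-m_t^N)\big\}.
\]
Cauchy--Schwarz gives the bias bound. This bound, Chebyshev's inequality, (i) and (ii) give
\[
\PP_n\wh\Phi_N=I\{1+o_\PP(1)\},\qquad \PP_n\wh\Phi=\PP_n\Phi+o_\PP(\varsigma/\sqrt n).
\]
Now $\wh\beta-\beta=\PP_n\wh\Phi/\PP_n\wh\Phi_N$ and $\E\Phi=0$. By (iii) and the Lindeberg--Feller theorem, $\sqrt n(\wh\beta-\beta)I/\varsigma\rightsquigarrow N(0,1)$.

For the variance, (iii) implies $\PP_n\Phi^2/\varsigma^2\to1$ in probability, by truncation and Chebyshev's inequality. By Markov's inequality, the empirical $L_2$ distance between $\wh\Phi_Y-\wh\beta\wh\Phi_N$ and $\Phi$ is
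\[
O_\PP\big(\|\wh\Phi-\Phi\|+|\wh\beta-\beta|\,\|\wh\Phi_N\|\big).
\]
This is $o_\PP(\varsigma)$, by (ii) and $\wh\beta-\beta=O_\PP\{\varsigma/(\sqrt n\,I)\}$. Hence $\wh\sigma I/\varsigma\to1$ in probability, and Slutsky's theorem completes the proof.
\end{proof}

\end{document}
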